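\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\xb}{\overline{x}}

\begin{document}

\title{Branching rules, Kostka-Foulkes polynomials and one dimension sums for classical and exceptional root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $X=K$ identity expands the one dimension sums of a nonexceptional affine type in Kostka-Foulkes polynomials of type $A$. We extend it to the seven exceptional affine types and to Kirillov-Reshetikhin factors at an arbitrary node. The statement and the proof are the same for all affine types other than $A_{2n}^{(2)}$. In an explicit stable range, the coefficients are graded multiplicities for a Levi subalgebra in the symmetric algebra of a finite sum of affine root spaces, so they are nonnegative. The bound on the weights which defines this range cannot be relaxed in general. We also give an expansion, with signs, which holds for every tensor product and every dominant weight. In simply laced types its coefficients are computed from Kac polynomials.
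\end{abstract}

\section{Introduction}

Let $\mu$ be a partition and $B_{\mu}=B^{1,\mu_{1}}\otimes\cdots\otimes B^{1,\mu_{n}}$ the associated tensor product of Kirillov-Reshetikhin crystals. In affine type $A$, counting its classical highest weight vertices according to their energy yields the Kostka-Foulkes polynomials $K_{\nu,\mu}(q)$ \cite{NY}. Analogous polynomials $X_{\lambda,B}(q)$, the one dimension sums, are attached to any affine type and any tensor product $B$ of Kirillov-Reshetikhin factors \cite{HKOTY,HKOTT}. We define them by their fermionic expression (see \ref{sub_X}) and put the highest component in degree $0$. In type $A$ they are then the cocharge polynomials $\Kb_{\nu,\mu}(q)$, or their generalizations $\Kb_{\nu,R}(q)$ when $B=B_{R}$ is indexed by a sequence $R$ of rectangles.

For the type $C_{n}^{(1)}$ and $\mu=(1^{n})$, Lecouvey \cite{Lec} proved an identity which reads, in this normalization,
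\begin{equation}
X_{\lambda,B_{\mu}}(q)=q^{\frac{|\mu|-|\lambda|}{2}}\sum_{\nu}\ \sum_{\gamma\text{ with even rows}}c_{\gamma,\lambda}^{\nu}\Kb_{\nu,\mu}(q). \label{XKC}
\end{equation}
This is a case of the $X=K$ conjecture of Shimozono and Zabrocki \cite{SZ}. For nonexceptional types of large rank, the conjecture was established for rows in \cite{Sh,LS} and for all nonspin rectangles by Lecouvey, Okado and Shimozono \cite{LOS}. Okado and Sakamoto \cite{OS} obtained its fermionic form by a bijection on rigged configurations. More recently, Choi, Kim and Lee \cite{CKL} reached nonstable Kostka-Foulkes polynomials of types $B$ and $C$. Gerber, Ion, Lecouvey and Lenart \cite{GILL} treated products of columns in any rank, for the nonexceptional types other than $B_{n}^{(1)}$ and $D_{n}^{(1)}$. All these works use tools specific to classical root systems: tableaux, a large rank limit, or Koornwinder polynomials.

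The purpose of this article is to remove the restriction to classical root systems. Take any node of the finite Dynkin diagram and any chain of type $A$ starting at this node. The first $p-1$ nodes of the chain give coordinates $\lambda_{1}\geq\cdots\geq\lambda_{p}$ to a dominant weight, a linear form $h$ on the roots, and a Levi subalgebra $\lv$ whose roots are those killed by $h$. In untwisted types, let $\s$ be the sum of the affine root spaces of the roots $-\alpha+k\delta$ with $0<k<h(\alpha)$, graded by $k$. Our main result, Theorem \ref{th_main}, gives
\begin{equation}
X_{\lambda,B_{R}}(q)=\sum_{\nu}\,[V_{\lv}(\nu)\otimes S(\s):V_{\lv}(\lambda)]_{q}\ \Kb_{\nu,R}(q) \label{XKintro}
\end{equation}
as soon as $R$ has at most $p$ rows in total and $\lambda_{p}\geq0$. Rows are allowed at every node, and higher rectangles are allowed along an unbranched end of the diagram. The theorem also covers twisted types and the presence of arbitrary additional tensor factors.

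In type $C_{n}^{(1)}$ with $p=n$, the condition on $\lambda$ is automatic and (\ref{XKintro}) is (\ref{XKC}) for all $\mu$ with at most $n$ parts. For $E_{6}^{(1)}$, $E_{7}^{(1)}$ and $E_{8}^{(1)}$ we find a single new identity,
\begin{equation}
X_{\lambda,B_{R}}(q)=\sum_{\nu}\big\langle s_{\lambda}\,\Omega[\sigma_{E}],s_{\nu}\big\rangle\,\Kb_{\nu,R}(q), \label{XKE}
\end{equation}
where $\Omega=\sum_{k}h_{k}$ is applied plethystically and
\begin{equation*}
\sigma_{E}=(q+q^{2})e_{3}+(q+\cdots+q^{5})e_{6}+(q+\cdots+q^{8})s_{(2,1^{7})}.
\end{equation*}
Identity (\ref{XKC}) has the same form with $qh_{2}$ in place of $\sigma_{E}$.

Formula (\ref{XKintro}) can fail when $\lambda_{p}=-1$. For the remaining sums, Theorem \ref{th_all} gives an expansion with no hypothesis on $B$ or $\lambda$. It involves the roots of a larger Kac-Moody algebra, and we make no positivity claim for it.

Three known ideas enter the proofs. The first is Mozgovoy's factorization of fermionic sums into two series of Hua type \cite{Moz,Hua}, which he used for fundamental factors in simply laced types. The second is Warnaar's $A_{2}$ identity for Hall-Littlewood functions \cite{W}. The third is the device of Hausel, Letellier and Rodriguez-Villegas \cite{HLR}, who attach legs to a quiver in order to turn Hua's series into a symmetric function. Our contribution is to show that adding tensor factors acts on this symmetric function by a plethystic shift, and that in the stable range the shift reduces to a rescaling of the variables.

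\bigskip

Section 2 fixes the conventions and states the results we quote. In Section 3 we write the graded character of $B$ as a quotient of two series and deduce the unrestricted expansion. Section 4 contains the proof of (\ref{XKintro}), its explicit form in the various types, and an appendix on the hypotheses.

\bigskip

\noindent\textbf{Notation: }$\mathcal{P}_{p}$ is the set of partitions with at most $p$ parts. For partitions $\pi,\tau$ we put $(\pi|\tau)=\sum_{k,l}\min(\pi_{k},\tau_{l})$ and $\mathrm{n}(\pi)=\sum_{k}(k-1)\pi_{k}$, and $m_{i}(\pi)$ is the multiplicity of $i$ in $\pi$. We write $(z;t)_{m}=\prod_{k=0}^{m-1}(1-zt^{k})$ and $(t)_{m}=(t;t)_{m}$. The graded multiplicity of an irreducible module $V$ in a graded module $M$ is $[M:V]_{q}$.

\section{Background}

\subsection{Conventions for the root systems}

Let $\gh$ be an affine Lie algebra which is not of type $A_{2n}^{(2)}$, and $\g$ the simple Lie algebra obtained by deleting the node $0$. Denote by $\Gamma$ the Dynkin diagram of $\g$, by $\alpha_{a}$ and $\omega_{a}$ its simple roots and fundamental weights, and by $\Phi^{+}$ and $W$ its positive roots and Weyl group. Let $\rho$ be the half sum of the positive roots and $\chi_{\lambda}$ the character of the irreducible module $V(\lambda)$. Set
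\begin{equation*}
C_{ab}=\langle\alpha_{b},\alpha_{a}^{\vee}\rangle,\qquad y_{a}=e^{-\alpha_{a}},\qquad\Delta=\prod_{\alpha\in\Phi^{+}}(1-e^{-\alpha}).
\end{equation*}

If $\gh$ is untwisted, put $d_{\alpha}=1$ for every root. If $\gh$ is twisted, let $d_{\alpha}$ be the square length of $\alpha$ divided by that of a short root. In both cases the real roots of $\gh$ are the $\alpha+k\delta$ with $d_{\alpha}\mid k$. We write $q_{\alpha}=q^{d_{\alpha}}$, and $d_{a},q_{a}$ when $\alpha=\alpha_{a}$. For adjacent nodes $a\sim b$ and positive integers $i,j$, define
\begin{equation*}
\varphi_{ab}(i,j)=\varphi_{ba}(j,i)=
\begin{cases}
\min(|C_{ba}|\,i,\ |C_{ab}|\,j) & \text{if }\gh\text{ is untwisted,}\\
d_{a}|C_{ab}|\min(i,j) & \text{if }\gh\text{ is twisted.}
\end{cases}
\end{equation*}
For a simple edge this equals $d_{a}\min(i,j)$.

Finally, let $\Gamma_{N}$ be the diagram obtained by attaching to each node $a$ of $\Gamma$ a leg $a-a_{1}-\cdots-a_{N}$ made of simple edges. We put $d_{a_{k}}=d_{a}$ and define $\varphi$ on $\Gamma_{N}$ by the same rule.

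\subsection{Kostka-Foulkes polynomials}

We use plethystic notation. The power sum $p_{k}$ raises $q$ and all the other variables to the power $k$, and $\Omega[U]=\exp\sum_{k\geq1}p_{k}[U]/k$. The Hall scalar product in an alphabet $Y$ is written $\langle\ ,\ \rangle_{Y}$, or simply $\langle\ ,\ \rangle$. Set
\begin{gather*}
\Kb_{\nu,\pi}(q)=q^{\mathrm{n}(\pi)}K_{\nu,\pi}(q^{-1}),\qquad H_{\pi}[U;q]=\sum_{\nu}\Kb_{\nu,\pi}(q)s_{\nu}[U],\\
\aut_{\pi}(q)=q^{(\pi|\pi)}\prod_{i}(q^{-1})_{m_{i}(\pi)}.
\end{gather*}
The parameter is omitted when it is clear. The $H_{\pi}$ form a basis of the symmetric functions over $\mathbb{Q}(q)$, and $H_{\pi}[1]=1$.

In terms of the Hall-Littlewood functions of \cite[Chapter III]{Mac}, we have $H_{\pi}[U]/\aut_{\pi}=q^{-\mathrm{n}(\pi)}P_{\pi}[U/(q-1);q^{-1}]$. The Cauchy identity therefore takes the two equivalent forms
\begin{equation}
\sum_{\pi}\frac{H_{\pi}[U]H_{\pi}[V]}{\aut_{\pi}}=\Omega\Big[\frac{UV}{q-1}\Big],\qquad\big\langle H_{\pi}[Y],H_{\tau}[(q-1)Y]\big\rangle_{Y}=\delta_{\pi,\tau}\,\aut_{\pi}. \label{cauchy}
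\end{equation}
Warnaar's identity \cite[Theorem 1.1]{W} states that
\begin{equation*}
\sum_{\pi,\tau}t^{\mathrm{n}(\pi)+\mathrm{n}(\tau)-(\pi|\tau)}P_{\pi}[A;t]P_{\tau}[A^{\prime};t]=\Omega[A+A^{\prime}+(t^{-1}-1)AA^{\prime}].
\end{equation*}
Put $t=q^{-1}$, $A=U/(q-1)$ and $A^{\prime}=V/(q-1)$, and use (\ref{cauchy}) to extract the coefficient of $H_{\tau}[V]/\aut_{\tau}$. This gives
\begin{equation}
\sum_{\pi}q^{(\pi|\tau)}\frac{H_{\pi}[U]}{\aut_{\pi}}=\Omega\Big[\frac{U}{q-1}\Big]H_{\tau}[1+U]. \label{war}
\end{equation}
Applying (\ref{war}) successively to $\pi^{k},\ldots,\pi^{1}$, we obtain for any partition $\pi^{0}$ and variables $w_{1},\ldots,w_{k}$
\begin{multline}
\sum_{\pi^{1},\ldots,\pi^{k}}\ \prod_{i=1}^{k}\frac{q^{(\pi^{i-1}|\pi^{i})}w_{i}^{|\pi^{i}|}}{\aut_{\pi^{i}}}\\
=\Omega\Big[\sum_{i\leq j}\frac{w_{i}\cdots w_{j}}{q-1}\Big]H_{\pi^{0}}[1+w_{1}+w_{1}w_{2}+\cdots+w_{1}\cdots w_{k}]. \label{path}
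\end{multline}

\subsection{The one dimension sums $X_{\lambda,B}(q)$\label{sub_X}}

A tensor product $B$ of factors $B^{a,s}$ is encoded by partitions $\mu^{a}$, $a\in\Gamma$: the parts of $\mu^{a}$ are the widths $s$ of the factors at the node $a$. Its highest weight is $\Lambda=\sum_{a}|\mu^{a}|\omega_{a}$. A configuration is a family of partitions $\pi=(\pi^{a})_{a\in\Gamma}$. With $m_{i}^{a}=m_{i}(\pi^{a})$, put
\begin{gather*}
L(\pi)=\sum_{a}d_{a}(\pi^{a}|\mu^{a}),\qquad Q(\pi)=\sum_{a}d_{a}(\pi^{a}|\pi^{a})-\sum_{\{a\sim b\}}\sum_{i,j}\varphi_{ab}(i,j)m_{i}^{a}m_{j}^{b},\\
P_{i}^{a}=\sum_{k}\min(i,\mu_{k}^{a})-2\sum_{k}\min(i,\pi_{k}^{a})+\frac{1}{d_{a}}\sum_{b\sim a}\sum_{k}\varphi_{ab}(i,\pi_{k}^{b}),
\end{gather*}
where each edge is counted once in $Q$. For a dominant weight $\lambda$ we define
\begin{equation}
X_{\lambda,B}(q)=\sum_{\pi}q^{L(\pi)-Q(\pi)}\prod_{a,i}\frac{(q_{a}^{-P_{i}^{a}-1};q_{a}^{-1})_{m_{i}^{a}}}{(q_{a}^{-1})_{m_{i}^{a}}}. \label{defX}
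\end{equation}
The sum runs over the configurations such that $\sum_{a}|\pi^{a}|\alpha_{a}=\Lambda-\lambda$ and all $P_{i}^{a}\geq0$. We set $\ch_{q}B=\sum_{\lambda}X_{\lambda,B}(q)\chi_{\lambda}$.

This is the fermionic sum $M$ of \cite{HKOTY,HKOTT} evaluated at $q^{-1}$. In all the types considered, it is the graded multiplicity of $V(\lambda)$ in the fusion product of the Kirillov-Reshetikhin modules \cite{AK,DK1,Lin2}. It is also the generating function of the energy on highest weight vertices, for every $B$ in nonexceptional types \cite{OSS} and for products of crystals $B^{a,1}$ in all untwisted types \cite{Na}. Our proofs use only (\ref{defX}) and the following theorem. It was proved in \cite{DK2} for simply laced types, in \cite{Lin1} for the other untwisted types, and in \cite{Lin2} for twisted types.

\begin{theorem}
\label{th_MN}For $\lambda$ dominant, the sum (\ref{defX}) is unchanged when the conditions $P_{i}^{a}\geq0$ are dropped.
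\end{theorem}

Let $R$ be a sequence of rectangles $(s_{k}^{r_{k}})$, with $r_{k}$ rows of length $s_{k}$. Put $B_{R}=\bigotimes_{k}B^{r_{k},s_{k}}$ and $|R|=\sum_{k}r_{k}s_{k}$, and let $\theta(R)$ be the partition $\sum_{k}(s_{k}^{r_{k}})$. In type $A_{N-1}^{(1)}$ with $N$ large and $|\nu|=|R|$, the sum $X_{\nu,B_{R}}(q)$ is the generalized Kostka-Foulkes polynomial $\Kb_{\nu,R}(q)$ \cite{KSS}. It is independent of $N$ and has nonnegative coefficients, and its value at $q=1$ is the coefficient of $s_{\nu}$ in $\prod_{k}s_{(s_{k}^{r_{k}})}$. Hence
\begin{equation*}
H_{R}=\sum_{\nu}\Kb_{\nu,R}(q)s_{\nu}
\end{equation*}
involves only partitions with at most $\sum_{k}r_{k}$ parts. When $R$ consists of the rows of $\mu$, we have $H_{R}=H_{\mu}$.

\section{Identities for the one dimension sums}

\subsection{The series $Z_{B}$}

Consider the element of $\mathbb{Q}(q)[[y_{a}:a\in\Gamma]]$ given by the sum over all configurations
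\begin{equation*}
Z_{B}(q)=\sum_{\pi}q^{L(\pi)-Q(\pi)}\prod_{a}\frac{y_{a}^{|\pi^{a}|}}{\prod_{i}(q_{a}^{-1})_{m_{i}^{a}}}.
\end{equation*}
We write $Z_{\emptyset}$ when $B$ has no factor. This last series is defined in the same way for the diagrams $\Gamma_{N}$. The next computation follows \cite{Moz}.

\begin{proposition}
\label{prop_fact}For $\lambda$ dominant, $X_{\lambda,B}(q)$ is the coefficient of $e^{\lambda}$ in $e^{\Lambda}Z_{B}(q)Z_{\emptyset}(q^{-1})$.
\end{proposition}

\begin{proof}
By Theorem \ref{th_MN} we may ignore the conditions $P_{i}^{a}\geq0$. The $q$-binomial theorem gives, for every integer $P$,
\begin{equation*}
\frac{(t^{P+1};t)_{m}}{(t)_{m}}=\sum_{k+l=m}\frac{t^{Pl}}{(t)_{k}(t^{-1})_{l}}.
\end{equation*}
Insert this in each factor of (\ref{defX}), with $t=q_{a}^{-1}$. The vector $m=(m_{i}^{a})$ is thereby split as $k+l$.

Regard $L$ and $Q$ as a linear and a quadratic form in $m$, and put $Q(k,l)=Q(k+l)-Q(k)-Q(l)$. The definition of $P_{i}^{a}$ says that $\sum_{a,i}d_{a}P_{i}^{a}l_{i}^{a}=L(l)-Q(l,m)$. The total exponent of $q$ is thus
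\begin{equation*}
L(k+l)-Q(k+l)-L(l)+Q(l,k+l)=L(k)-Q(k)+Q(l).
\end{equation*}
So the sum over $k$ produces $Z_{B}(q)$ and the sum over $l$ produces $Z_{\emptyset}(q^{-1})$.
\end{proof}

For a node $a$, let $\mathcal{A}_{a}=\mathbb{Q}(q)[y_{a}^{\pm1}][[y_{b}:b\neq a]]$. The simple reflection $s_{a}$ acts on this ring and commutes with the operations $p_{k}$.

\begin{lemma}
\label{lem_refl}The series $Z_{B}^{(a)}=Z_{B}\,\Omega[-y_{a}/(q_{a}-1)]$ belongs to $\mathcal{A}_{a}$, and $e^{\Lambda}Z_{B}^{(a)}$ is fixed by $s_{a}$. Moreover $Z_{\emptyset}^{(a)}=1$ when all the $y_{b}$ with $b\neq a$ are set to $0$. The assertions on $Z_{\emptyset}$ also hold for $\Gamma_{N}$.
\end{lemma}

\begin{proof}
For $b\sim a$ and $j\geq1$, there are integers $j_{1},j_{2},\ldots\geq0$ with sum $|C_{ab}|j$ such that
\begin{equation*}
\varphi_{ab}(i,j)=d_{a}\sum_{l}\min(i,j_{l})\quad\text{for all }i.
\end{equation*}
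In the twisted case, take $|C_{ab}|$ copies of $j$. In the untwisted case, cut $|C_{ab}|j$ into $|C_{ba}|$ integers which differ by at most $1$.

Now fix the $\pi^{b}$ with $b\neq a$ and put $\gamma=\Lambda-\sum_{b\neq a}|\pi^{b}|\alpha_{b}$. By the above, the summand of $Z_{B}$ depends on $\pi^{a}$ through a factor $q_{a}^{(\pi^{a}|\tau)}y_{a}^{|\pi^{a}|}/\aut_{\pi^{a}}(q_{a})$, where $\tau$ is a partition of size $\langle\gamma,\alpha_{a}^{\vee}\rangle$. By (\ref{war}), these factors sum to $\Omega[y_{a}/(q_{a}-1)]H_{\tau}[1+y_{a};q_{a}]$. Since $H_{\tau}$ is symmetric and homogeneous of degree $|\tau|$, the polynomial $e^{\gamma}H_{\tau}[1+y_{a};q_{a}]$ is fixed by $s_{a}$. All the assertions follow.
\end{proof}

\subsection{The graded character as a quotient}

For $\Gamma$ or $\Gamma_{N}$, there are unique $c_{\beta}\in\mathbb{Q}(q)$ such that
\begin{equation*}
Z_{\emptyset}=\Omega\Big[\sum_{\beta}c_{\beta}e^{-\beta}\Big],
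\end{equation*}
where $\beta$ runs over the nonzero sums of simple roots. We put $c_{\beta}=0$ for all other $\beta$. For a simply laced diagram, Hua's formula \cite{Hua} states that $c_{\beta}=A_{\beta}(q)/(q-1)$. Here $A_{\beta}$ is the Kac polynomial, which counts the absolutely indecomposable representations of dimension $\beta$ over $\mathbb{F}_{q}$ of any orientation of the diagram.

\begin{proposition}
\label{prop_prod}We have $c_{\beta}=0$ unless $\beta$ is a positive root of the Kac-Moody algebra of the diagram. If $\beta$ is a positive root conjugate to $\alpha_{a}$, then $c_{\beta}=1/(q_{a}-1)$. In particular, for the diagram $\Gamma$,
\begin{equation}
Z_{\emptyset}(q)=\Omega\Big[\sum_{\alpha\in\Phi^{+}}\frac{e^{-\alpha}}{q_{\alpha}-1}\Big]\qquad\text{and}\qquad Z_{\emptyset}(q)Z_{\emptyset}(q^{-1})=\Delta. \label{prod}
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem_refl} gives $c_{\alpha_{a}}=1/(q_{a}-1)$, $c_{k\alpha_{a}}=0$ for $k\geq2$, and $c_{s_{a}\beta}=c_{\beta}$ for $\beta\notin\mathbb{Z}\alpha_{a}$. We argue by induction on the height of $\beta$, assuming that $\beta$ is not a multiple of a simple root.

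If $\langle\beta,\alpha_{a}^{\vee}\rangle>0$ for some $a$, we replace $\beta$ by $s_{a}\beta$, which has smaller height. This case includes all the real roots. If the support of $\beta$ is disconnected, then $Z_{\emptyset}$ factorizes once the variables outside this support are set to $0$, so $c_{\beta}=0$. In the remaining case $\beta$ is an imaginary root by \cite[Lemma 5.3]{Kac}, and there is nothing to prove.

The last identity comes from $(q_{\alpha}-1)^{-1}+(q_{\alpha}^{-1}-1)^{-1}=-1$.
\end{proof}

\noindent\textbf{Remark: }In untwisted types, the first identity of (\ref{prod}) is also known from the theory of principal subspaces (see \cite{BK}).

\begin{corollary}
\label{cor_ch}For every $B$ we have $\ch_{q}B=e^{\Lambda}Z_{B}/Z_{\emptyset}$.
\end{corollary}

\begin{proof}
The quotient equals $e^{\Lambda}Z_{B}^{(a)}/Z_{\emptyset}^{(a)}$ for each $a$, so its coefficients are $W$-invariant. All its weights are $\leq\Lambda$, hence it is a finite combination of the $\chi_{\lambda}$. The coefficient of $\chi_{\lambda}$ is that of $e^{\lambda}$ in $\Delta e^{\Lambda}Z_{B}/Z_{\emptyset}$. By (\ref{prod}) and Proposition \ref{prop_fact}, it equals $X_{\lambda,B}(q)$.
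\end{proof}

\subsection{Decomposition of an arbitrary $X_{\lambda,B}(q)$ in terms of the $\Kb_{\nu,\mu}(q)$}

For each leg of $\Gamma_{N}$, introduce the alphabet $U_{a}=\sum_{k=1}^{N}e^{-\omega_{a}}y_{a_{1}}\cdots y_{a_{k}}$. Let $\mathcal{C}=\sum c_{\beta}e^{-\beta}$, summed over the positive roots of $\Gamma_{N}$ whose support contains at least one of the nodes $a_{1}$.

\begin{theorem}
\label{th_all}As $N$ grows, $\mathcal{C}$ defines a series $\mathcal{C}[(U_{a})_{a}]$ of symmetric functions in the alphabets $U_{a}$, whose coefficients are $\mathbb{Q}(q)$-combinations of characters of $\g$. Define $b_{\lambda,\nu}(q)$, for $\nu=(\nu^{a})_{a\in\Gamma}$, by
\begin{equation*}
\Omega\Big[\mathcal{C}\big[((q_{a}-1)Y_{a})_{a}\big]\Big]=\sum_{\lambda,\nu}b_{\lambda,\nu}(q)\,\chi_{\lambda}\prod_{a}s_{\nu^{a}}[Y_{a}].
\end{equation*}
Then for every tensor product $B$ and every dominant weight $\lambda$,
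\begin{equation*}
X_{\lambda,B}(q)=\sum_{\nu}b_{\lambda,\nu}(q)\prod_{a}\Kb_{\nu^{a},\mu^{a}}(q_{a}).
\end{equation*}
\end{theorem}

\begin{proof}
In the series $Z_{\emptyset}$ of $\Gamma_{N}$, call $\mu^{a}$ the partition at the node $a_{1}$. The sum over the nodes of $\Gamma$ is then $Z_{B}$, where $B$ is encoded by the $\mu^{a}$. The sum over $a_{2},\ldots,a_{N}$ is given by (\ref{path}). Divide the whole series by its value at $y_{a_{1}}=0$, $a\in\Gamma$, and apply Corollary \ref{cor_ch}. We obtain
\begin{equation*}
\Omega[\mathcal{C}]=\sum_{B}\ch_{q}B\ \prod_{a}\frac{H_{\mu^{a}}[U_{a};q_{a}]}{\aut_{\mu^{a}}(q_{a})}.
\end{equation*}
This proves the first assertion. Now substitute $U_{a}=(q_{a}-1)Y_{a}$ and take the scalar product with $\prod_{a}H_{\mu^{a}}[Y_{a};q_{a}]$. By (\ref{cauchy}) the right side gives $\ch_{q}B$, and the left side gives the announced sum.
\end{proof}

\noindent\textbf{Remark: }Since the $H_{\mu}$ form a basis, the point of the theorem is the product formula for the $b_{\lambda,\nu}$. In types $A,D,E$ it expresses them through Kac polynomials. In the other types we have no description of $c_{\beta}$ at the imaginary roots apart from its definition. The next section shows that, in a stable range, only the roots of $\g$ are needed.

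\section{The $X=K$ identity along a chain}

\subsection{The Levi subalgebra $\lv$ and the module $\s$\label{sub_l}}

Fix a chain in $\Gamma$, that is, nodes labelled $1,\ldots,m$ which form in this order a subdiagram of type $A_{m}$, with $m\geq1$. The node $1$ may be any node of $\Gamma$. Put $v=q_{1}$. In this section $H$ and $\aut$ have parameter $v$. Fix $p$ with $1\leq p\leq m+1$, and let $J=\{1,\ldots,p-1\}$. Write $\Phi_{J}^{+}$ and $W_{J}=\mathcal{S}_{p}$ for the corresponding positive roots and Weyl group.

Define linear forms $\varepsilon=(\varepsilon_{1},\ldots,\varepsilon_{p})$ and $h$ on the root lattice as follows. The integer $\varepsilon_{1}(\beta)$ is the coefficient of $\alpha_{1}$ in $\beta$, and
\begin{equation*}
\varepsilon_{i+1}(\beta)=\varepsilon_{i}(\beta)-\langle\beta,\alpha_{i}^{\vee}\rangle\quad(i\in J),\qquad h=\varepsilon_{1}+\cdots+\varepsilon_{p}.
\end{equation*}
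For $i\in J$, the vector $\varepsilon(\alpha_{i})$ has entries $1,-1$ in positions $i,i+1$ and $0$ elsewhere. It follows that $W_{J}$ acts on $\varepsilon(\beta)$ by permuting its entries.

\begin{lemma}
\label{lem_eps}For $\alpha\in\Phi^{+}\setminus\Phi_{J}^{+}$, the entries of $\varepsilon(\alpha)$ are nonnegative and $d_{\alpha}$ divides $d_{1}h(\alpha)$.
\end{lemma}

\begin{proof}
The set $\Phi^{+}\setminus\Phi_{J}^{+}$ is stable under $W_{J}$, so it suffices to treat $\varepsilon_{1}(\alpha)$. This integer is nonnegative. In twisted types $d_{1}\varepsilon_{1}(\alpha)/d_{\alpha}$ is the coefficient of $\alpha_{1}^{\vee}$ in $\alpha^{\vee}$, hence an integer.
\end{proof}

The roots killed by $h$ are thus the roots of a standard Levi subalgebra $\lv$. Its nodes are those of $J$, together with the nodes $b\neq1$ outside $J$ which are not adjacent to $J$. Set
\begin{equation*}
\s=\bigoplus_{\alpha\in\Phi^{+}}\ \bigoplus_{\substack{0<k<d_{1}h(\alpha)\\ d_{\alpha}\mid k}}\gh_{-\alpha+k\delta}.
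\end{equation*}
This is a finite dimensional $\lv$-submodule of $\gh$, which we grade by $k$.

For $\nu\in\mathcal{P}_{p}$, let $V_{\lv}(\nu)$ be the irreducible $\lv$-module of highest weight
\begin{equation*}
\overline{\nu}=|\nu|\omega_{1}-\sum_{i\in J}(\nu_{i+1}+\cdots+\nu_{p})\alpha_{i}.
\end{equation*}
The weight $\overline{\nu}$ vanishes on the simple coroots of $\lv$ outside $J$, so $V_{\lv}(\nu)$ is just the $\mathfrak{gl}_{p}$-module of highest weight $\nu$. For a dominant weight $\lambda$ of $\g$, we denote by $V_{\lv}(\lambda)$ the irreducible $\lv$-module of highest weight $\lambda$.

Let $B^{\prime}$ be any tensor product, possibly without factors, with highest weight $\Lambda^{\prime}$. Put $\kappa_{i}=\sum_{k<i}\langle\Lambda^{\prime},\alpha_{k}^{\vee}\rangle$ for $1\leq i\leq p$, and $|\kappa|=\sum_{i}\kappa_{i}$. Take the graded $\g$-module of character $\ch_{q}B^{\prime}$, and raise by $d_{1}(|\kappa|+h(\beta))$ the degree of its vectors of weight $\Lambda^{\prime}-\beta$. The result is a graded $\lv$-module, which we call $V^{\prime}$. It is the trivial module when $B^{\prime}$ has no factor.

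We say that $r\leq m$ is \emph{admissible} if the nodes $1,\ldots,r-1$ have no neighbour outside $\{1,\ldots,r\}$ and carry no factor of $B^{\prime}$. In particular $r=1$ is always admissible. For admissible $r\leq p$ we have $\overline{(1^{r})}=\omega_{r}$.

\begin{theorem}
\label{th_main}Let $R$ be a sequence of rectangles $(s_{k}^{r_{k}})$ such that every $r_{k}$ is admissible and $\sum_{k}r_{k}\leq p$. Let $\Lambda$ be the highest weight of $B=B_{R}\otimes B^{\prime}$, and let $\lambda=\Lambda-\beta$ be dominant, with $\beta$ in the root lattice. Put
\begin{equation*}
(\lambda_{1},\ldots,\lambda_{p})=\theta(R)-\kappa-\varepsilon(\beta).
\end{equation*}
If $\lambda_{p}\geq0$, then
\begin{equation*}
X_{\lambda,B}(q)=\sum_{\nu\in\mathcal{P}_{p}}[V_{\lv}(\nu)\otimes S(\s)\otimes V^{\prime}:V_{\lv}(\lambda)]_{q}\ \Kb_{\nu,R}(v).
\end{equation*}
\end{theorem}

Observe that $\lambda_{i}-\lambda_{i+1}=\langle\lambda,\alpha_{i}^{\vee}\rangle$. So the hypothesis on $\lambda$ says that its coordinates form a partition.

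\subsection{Three lemmas}

Introduce variables $x_{1},\ldots,x_{p}$ and $z_{b}$, $b\notin J$, and identify
\begin{equation*}
y_{i}=x_{i+1}/x_{i}\quad(i\in J),\qquad y_{b}=z_{b}\,x^{-\varepsilon(\alpha_{b})}\quad(b\notin J).
\end{equation*}
Distinct monomials in the $y_{a}$ remain distinct. The group $W_{J}$ permutes the $x_{i}$ and fixes the $z_{b}$. Inside plethystic brackets we write $x=\sum_{i}x_{i}$ and $\xb=\sum_{i}x_{i}^{-1}$. Put
\begin{equation*}
Z_{J}=\Omega\Big[\sum_{i<j}\frac{x_{j}/x_{i}}{v-1}\Big].
\end{equation*}
By (\ref{prod}) and Lemma \ref{lem_eps}, the quotient $Z_{\emptyset}/Z_{J}$ is a power series in the $z_{b}$ with constant term $1$, whose coefficients are symmetric polynomials in the $x_{i}^{-1}$.

\begin{lemma}
\label{lem_shift}There is a power series $G$ in the $z_{b}$, with symmetric functions as coefficients and depending on $B^{\prime}$, such that for every partition $\mu$
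\begin{equation}
x_{1}^{|\mu|}x^{-\kappa}Z_{B_{\mu}\otimes B^{\prime}}=Z_{J}\,\big\langle H_{\mu}[Y],\ \Omega[xY]\,G[\xb+(v-1)Y]\big\rangle_{Y}. \label{shift}
\end{equation}
In particular $x^{-\kappa}Z_{B^{\prime}}=Z_{J}\,G[\xb]$.
\end{lemma}

\begin{proof}
Let $U=u_{1}+u_{2}+\cdots$ be a new alphabet, and define
\begin{equation}
F=Z_{J}^{-1}\,\Omega\Big[\frac{-xU}{v-1}\Big]\sum_{\mu}x_{1}^{|\mu|}x^{-\kappa}Z_{B_{\mu}\otimes B^{\prime}}\frac{H_{\mu}[U]}{\aut_{\mu}}. \label{defF}
\end{equation}
This is $x^{-\kappa}$ times a power series in the $y_{a}$ and the $x_{1}u_{k}$. Give degree $1$ to each $x_{i}^{-1}$ and each $u_{k}$. Then the coefficient of $\prod_{b}z_{b}^{c_{b}}$ in $F$ is homogeneous of degree $|\kappa|+\sum_{b}c_{b}h(\alpha_{b})$. We exhibit two symmetries of $F$.

First, by Corollary \ref{cor_ch} and the $W_{J}$-invariance of characters, the quotient $x_{1}^{|\mu|}x^{-\kappa}Z_{B_{\mu}\otimes B^{\prime}}/Z_{\emptyset}$ is a Laurent polynomial symmetric in $x_{1},\ldots,x_{p}$. Hence the coefficient in $F$ of each monomial in the $z_{b}$ and $u_{k}$ is a symmetric Laurent polynomial in $x_{1},\ldots,x_{p}$.

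Second, write $Z_{B^{\prime}}=\sum_{\pi}f(\pi)y_{1}^{|\pi^{1}|}$, where $f(\pi)$ is the rest of the summand. The summand of $Z_{B_{\mu}\otimes B^{\prime}}$ is obtained from it by multiplying by $v^{(\pi^{1}|\mu)}$. Among the $y_{a}$, only $y_{1}$ involves $x_{1}$, and $y_{1}=\eta/x_{1}$ with $\eta=x_{2}$ if $p\geq2$ and $\eta=z_{1}$ if $p=1$. Summing over $\mu$ by means of (\ref{war}), we find
\begin{multline*}
F=x^{-\kappa}\,\Omega\Big[-\sum_{2\leq i<j}\frac{x_{j}/x_{i}}{v-1}-\frac{(x_{1}^{-1}+U)(x_{2}+\cdots+x_{p})}{v-1}\Big]\\
\times\sum_{\pi}f(\pi)\,\eta^{|\pi^{1}|}H_{\pi^{1}}[x_{1}^{-1}+U].
\end{multline*}
Since $\kappa_{1}=0$, this expression is symmetric in $x_{1}^{-1},u_{1},u_{2},\ldots$

These two symmetries generate all the finite permutations of the variables $x_{1}^{-1},\ldots,x_{p}^{-1},u_{1},u_{2},\ldots$ The $u_{k}$ occur with nonnegative exponents, so the same is true of the $x_{i}^{-1}$. By homogeneity, $F=G[\xb+U]$ for a series $G$ of the required form. Finally substitute $U=(v-1)Y$ in (\ref{defF}) and use (\ref{cauchy}) to isolate the term of index $\mu$.
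\end{proof}

\begin{lemma}
\label{lem_rect}For $R$ as in Theorem \ref{th_main},
\begin{equation*}
x^{\theta(R)-\kappa}Z_{B_{R}\otimes B^{\prime}}=Z_{J}\,\big\langle H_{R}[Y],\ \Omega[xY]\,G[\xb+(v-1)Y]\big\rangle_{Y}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $H_{R}=\sum_{\mu}g_{\mu}H_{\mu}$, with $|\mu|=|R|$ and $g_{\mu}\in\mathbb{Q}(v)$. By (\ref{shift}) it suffices to prove that
\begin{equation}
x^{\theta(R)}Z_{B_{R}\otimes B^{\prime}}=\sum_{\mu}g_{\mu}\,x_{1}^{|\mu|}Z_{B_{\mu}\otimes B^{\prime}}. \label{lin}
\end{equation}
Let $r=\max_{k}r_{k}$, and let $\mu^{1},\ldots,\mu^{r}$ be the partitions which encode $B_{R}$. For a partition $\pi^{r}$, put
\begin{equation*}
T_{R}(\pi^{r})=x^{\theta(R)}v^{(\pi^{r}|\mu^{r})}\sum_{\pi^{1},\ldots,\pi^{r-1}}\ \prod_{i<r}\frac{v^{(\pi^{i}|\mu^{i})+(\pi^{i}|\pi^{i+1})}\,y_{i}^{|\pi^{i}|}}{\aut_{\pi^{i}}}.
\end{equation*}
Define $T_{\mu}$ in the same way, with the same $r$, from the sequence of the rows of $\mu$. Since $r$ is admissible, the difference between the two sides of (\ref{lin}) is $\sum_{\tau}D(\tau)E(\tau)$. Here $D=T_{R}-\sum_{\mu}g_{\mu}T_{\mu}$, and $E(\tau)$ is the sum of the remaining factors over the nodes outside $\{1,\ldots,r\}$, with $\pi^{r}=\tau$. The function $D$ does not depend on $B^{\prime}$ or on the rest of the diagram. We may therefore prove $D=0$ in type $A_{N-1}^{(1)}$, with parameter $v$, with $N$ large, and without $B^{\prime}$.

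In that case (\ref{lin}) holds, since by Corollary \ref{cor_ch} both sides equal $Z_{\emptyset}$ times $H_{R}$ evaluated in $N$ variables. Moreover (\ref{path}) shows that, up to a nonzero factor independent of $\tau$,
\begin{equation*}
E(\tau)=\frac{y_{r}^{|\tau|}}{\aut_{\tau}}\,H_{\tau}[1+y_{r+1}+\cdots+y_{r+1}\cdots y_{N-1}].
\end{equation*}
The series $D(\tau)$ do not involve $y_{r},\ldots,y_{N-1}$, and the $H_{\tau}$ with $|\tau|=k$ are linearly independent in $N-r\geq k$ variables. Taking the coefficient of $y_{r}^{k}$ gives $D(\tau)=0$ for all $\tau$ of size $k$.
\end{proof}

\begin{lemma}
\label{lem_coef}Let $H$ be a combination of Schur functions indexed by $\mathcal{P}_{p}$, and let $\gamma\in\mathcal{P}_{p}$. Let $\Psi(\xb,Y)$ be a finite sum of products $f[\xb]g[Y]$ of symmetric functions. Then the symmetric Laurent polynomials
\begin{equation*}
\big\langle H[Y],\ \Omega[xY]\,\Psi(\xb,Y)\big\rangle_{Y}\qquad\text{and}\qquad H[x]\,\Psi(\xb,\xb)
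\end{equation*}
contain the character $s_{\gamma}[x]$ of $GL_{p}$ with the same coefficient.
\end{lemma}

\begin{proof}
If $H^{\prime}$ is a combination of Schur functions indexed by $\mathcal{P}_{p}$, orthogonality of the characters of $GL_{p}$ shows that the coefficient of $s_{\gamma}[x]$ in $H^{\prime}[x]f[\xb]$ is $\langle H^{\prime},fs_{\gamma}\rangle$. Take $\Psi=f[\xb]g[Y]$. The first polynomial is $(g^{\perp}H)[x]f[\xb]$, where $g^{\perp}$ is the adjoint of multiplication by $g$. The function $g^{\perp}H$ again involves only partitions in $\mathcal{P}_{p}$. Both coefficients are therefore equal to $\langle H,fgs_{\gamma}\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}

Write $\Delta=\Delta_{J}\Delta^{J}$ with $\Delta_{J}=\prod_{i<j}(1-x_{j}/x_{i})$. By Corollary \ref{cor_ch} and Lemma \ref{lem_rect},
\begin{equation*}
x^{\theta(R)-\kappa}e^{-\Lambda}\,\Delta\,\ch_{q}B=\Delta_{J}\,\big\langle H_{R}[Y],\ \Omega[xY]\,\Psi(\xb,Y)\big\rangle_{Y},
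\end{equation*}
where
\begin{equation*}
\Psi(\xb,Y)=\Delta^{J}\,\frac{Z_{J}}{Z_{\emptyset}}\,G[\xb+(v-1)Y].
\end{equation*}
The polynomial $X_{\lambda,B}(q)$ is the coefficient in this series of $x^{\theta(R)-\kappa}e^{-\beta}$, which equals $x_{1}^{\lambda_{1}}\cdots x_{p}^{\lambda_{p}}$ times a monomial in the $z_{b}$. Multiplying a symmetric Laurent polynomial by $\Delta_{J}$ and taking the coefficient of $x_{1}^{\lambda_{1}}\cdots x_{p}^{\lambda_{p}}$ gives its coefficient on $s_{(\lambda_{1},\ldots,\lambda_{p})}[x]$.

Now $(\lambda_{1},\ldots,\lambda_{p})$ is a partition, and $H_{R}$ involves only partitions in $\mathcal{P}_{p}$. By Lemma \ref{lem_eps}, the coefficient in $\Psi$ of each monomial in the $z_{b}$ has the form required in Lemma \ref{lem_coef}. Consequently $X_{\lambda,B}(q)$ is also the coefficient of $x^{\theta(R)-\kappa}e^{-\beta}$ in
\begin{equation}
\Delta_{J}\,H_{R}[x]\,\Psi(\xb,\xb)=\Delta\,H_{R}[x]\,\frac{Z_{J}}{Z_{\emptyset}}\,G[v\xb]. \label{key}
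\end{equation}

In (\ref{key}) the series $G$ is evaluated in $p$ variables only, and there it is known. Indeed Lemma \ref{lem_shift}, Corollary \ref{cor_ch} and (\ref{prod}) give
\begin{equation*}
G[\xb]=x^{-\kappa}e^{-\Lambda^{\prime}}\ch_{q}B^{\prime}\cdot\Omega\Big[\sum_{\alpha\in\Phi^{+}\setminus\Phi_{J}^{+}}\frac{e^{-\alpha}}{q_{\alpha}-1}\Big].
\end{equation*}
Replacing $\xb$ by $v\xb$ multiplies $x^{-\kappa}$ by $v^{|\kappa|}$, and multiplies $e^{-\gamma}$ by $v^{h(\gamma)}$ for $\gamma$ in the root lattice. Hence
\begin{equation*}
\frac{Z_{J}}{Z_{\emptyset}}\,G[v\xb]=x^{-\kappa}e^{-\Lambda^{\prime}}\ch_{q}V^{\prime}\cdot\Omega\Big[\sum_{h(\alpha)>0}\frac{q^{d_{1}h(\alpha)}-1}{q_{\alpha}-1}\,e^{-\alpha}\Big].
\end{equation*}
By Lemma \ref{lem_eps}, the fraction is the sum of the $q^{k}$ with $0\leq k<d_{1}h(\alpha)$ and $d_{\alpha}\mid k$. The terms with $k=0$ cancel the factors of $\Delta$ for which $h(\alpha)>0$, and leave the Weyl denominator $\Delta_{\lv}$ of $\lv$. The terms with $k>0$ give $\ch_{q}S(\s)$.

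Finally, for $|\nu|=|R|$ we have $s_{\nu}[x]=x^{\theta(R)}e^{\Lambda^{\prime}-\Lambda}\,\ch\,V_{\lv}(\nu)$, because $\Lambda-\Lambda^{\prime}=\overline{\theta(R)}$. So (\ref{key}) is equal to
\begin{equation*}
x^{\theta(R)-\kappa}e^{-\Lambda}\,\Delta_{\lv}\sum_{\nu\in\mathcal{P}_{p}}\Kb_{\nu,R}(v)\,\ch_{q}\big(V_{\lv}(\nu)\otimes S(\s)\otimes V^{\prime}\big).
\end{equation*}
The theorem now follows from the Weyl character formula for $\lv$.\ \rule{0.5em}{0.5em}

\bigskip

For rows, the result can be written as an alternating sum of a $q$-partition function. It then has the same shape as the polynomials $u_{\lambda,\mu}(q)$ and $U_{\lambda,\mu}(q)$ of \cite{Lec}. Define $\mathcal{F}_{q}$ by
\begin{equation*}
\sum_{\gamma}\mathcal{F}_{q}(\gamma)e^{\gamma}=\prod_{\alpha\in\Phi_{J}^{+}}\frac{1}{1-v^{-1}e^{\alpha}}\ \prod_{\alpha\in\Phi^{+}}\ \prod_{\substack{0<k<d_{1}h(\alpha)\\ d_{\alpha}\mid k}}\frac{1}{1-q^{k}e^{-\alpha}}.
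\end{equation*}

\begin{corollary}
For $\mu\in\mathcal{P}_{p}$, $B=B_{\mu}$ and $\lambda$ as in Theorem \ref{th_main},
\begin{equation*}
X_{\lambda,B_{\mu}}(q)=v^{\mathrm{n}(\mu)}\sum_{w\in W_{\lv}}(-1)^{l(w)}\mathcal{F}_{q}\big(w(\lambda+\rho)-(\overline{\mu}+\rho)\big).
\end{equation*}
\end{corollary}

\begin{proof}
Let $\mathcal{F}^{J}$ be the partition function defined by the first product alone. Consider the linear form which sends the Weyl character of $\lv$ with index $\xi$ to
\begin{equation*}
\sum_{w\in W_{\lv}}(-1)^{l(w)}\mathcal{F}^{J}\big(w(\xi+\rho)-(\overline{\mu}+\rho)\big).
\end{equation*}
By Brauer's rule, its value on $V_{\lv}(\lambda)\otimes S(\s^{\ast})$ is the alternating sum of the statement, where $\s^{\ast}$ carries the same degrees as $\s$.

Suppose that $\xi$ is dominant for $\lv$. In a nonzero term, $w(\xi+\rho)$ takes the value $1$ on the simple coroots of $\lv$ outside $J$, so $w\in W_{J}$. Thus the form vanishes unless $\xi-\overline{\mu}$ lies in the root lattice of $J$. Since $\lambda_{p}\geq0$, Lemma \ref{lem_eps} shows that such a constituent of $V_{\lv}(\lambda)\otimes S(\s^{\ast})$ is $V_{\lv}(\nu)$ for a partition $\nu$ of $|\mu|$. On it the form takes the value $K_{\nu,\mu}(v^{-1})$. It remains to apply Theorem \ref{th_main}.
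\end{proof}

\subsection{The classical and the exceptional cases}

Suppose that $\g$ has rank $n$, that the chain has $n-1$ nodes, that $p=n$, and that $B^{\prime}$ has no factor. Then $\lv=\mathfrak{gl}_{n}$. The character $\sigma=\sum q^{k}x^{\varepsilon(\alpha)}$ of $\s^{\ast}$ is a symmetric polynomial, which is read off from the list of the roots. Identifying $\lambda$ with its coordinates, we obtain the following statement.

\begin{corollary}
\label{cor_table}Assume that the $r_{k}$ are admissible, that $\sum_{k}r_{k}\leq n$, and that the dominant weight $\lambda$ has coordinates in $\mathcal{P}_{n}$. Then
\begin{equation*}
X_{\lambda,B_{R}}(q)=\sum_{\nu\in\mathcal{P}_{n}}\big\langle s_{\lambda}\,\Omega[\sigma],s_{\nu}\big\rangle\,\Kb_{\nu,R}(v),
\end{equation*}
with $v$ and $\sigma$ as below. Here $\{j\}=q+q^{2}+\cdots+q^{j-1}$.
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
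\begin{array}{|l|l|l|l|}
\hline
\gh & \text{node }1 & v & \sigma\\ \hline
B_{n}^{(1)},\ D_{n}^{(1)},\ A_{2n-1}^{(2)} & \text{vector} & q & qe_{2}\\
C_{n}^{(1)} & \text{vector} & q & qh_{2}\\
D_{n+1}^{(2)} & \text{vector} & q^{2} & qe_{1}+q^{2}e_{2}\\ \hline
D_{n}^{(1)} & \text{spin} & q & \{n-2\}e_{n-2}\\
E_{6}^{(1)},\ E_{7}^{(1)},\ E_{8}^{(1)} & \text{end of a longest arm} & q & \{3\}e_{3}+\{6\}e_{6}+\{9\}s_{(2,1^{7})}\\
G_{2}^{(1)} & \text{long} & q & qe_{2}+\{3\}s_{(2,1)}\\
G_{2}^{(1)} & \text{short} & q & \{3\}h_{3}+\{6\}s_{(3,3)}\\
D_{4}^{(3)} & \text{short} & q & \{3\}s_{(2,1)}+q^{3}s_{(3,3)}\\
D_{4}^{(3)} & \text{long} & q^{3} & \{3\}e_{1}+\{6\}e_{2}+(q^{3}+q^{6})s_{(2,1)}\\ \hline
\end{array}
\end{equation*}
\end{corollary}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ In the first three lines the coordinates are the usual ones. By Littlewood's identities, $\Omega[e_{2}]$, $\Omega[h_{2}]$ and $\Omega[e_{1}+e_{2}]$ are the sums of the Schur functions with even columns, with even rows, and of arbitrary shape, respectively. These lines are therefore the three kinds of \cite{LOS}, in every rank $n\geq\sum_{k}r_{k}$. The second contains (\ref{XKC}). The one dimension sum of \cite{Lec} is $q^{\mathrm{n}(\mu)}X_{\lambda,B_{\mu}}(q^{-1})$ in our notation.

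\noindent$\mathrm{(ii):}$ In type $E_{n}$, call $n$ the node outside the chain. It is attached to the node $n-3$, the admissible values are $r\leq n-3$, and $\varepsilon(\alpha_{n})=(0,\ldots,0,1,1,1)$. The roots in which $\alpha_{n}$ has coefficient $1$, $2$ or $3$ have as coordinates the permutations of $(1^{3})$, $(1^{6})$ or $(2,1^{7})$, whenever these fit in $n$ entries. This gives (\ref{XKE}). A partition $\lambda$ with $|R|-|\lambda|=3k$ stands for the weight
\begin{equation*}
\sum_{i<n}(\lambda_{i}-\lambda_{i+1})\omega_{i}+(\lambda_{n-2}+\lambda_{n-1}+\lambda_{n}+k)\omega_{n}.
\end{equation*}
For instance $X_{\omega_{n},B^{3,1}}(q)=q+q^{2}$, and $X_{\omega_{n},B}(q)=q^{4}+q^{5}$ for $B=(B^{1,1})^{\otimes3}$, in all three types. Stabilization of ungraded tensor product multiplicities along the series $E_{n}$ was studied by Kleber and Viswanath \cite{KV}.

\noindent$\mathrm{(iii):}$ In types $F_{4}^{(1)}$ and $E_{6}^{(2)}$, Theorem \ref{th_main} applies at each end of the diagram with $p=3$ and $\lv=\mathfrak{gl}_{3}\times\mathfrak{sl}_{2}$.

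\noindent$\mathrm{(iv):}$ For $p=1$, $q=1$ and a single factor whose width tends to infinity, one recovers the product formula for the limit of Kirillov-Reshetikhin characters conjectured by Mukhin and Young (see \cite{Na2,Lee}).

\subsection{Appendix on the stable range}

The bound on the number of rows in Theorem \ref{th_main} cannot be replaced by $p+1$. Take the type $A_{1}^{(1)}$, with $p=1$, $B_{R}=(B^{1,1})^{\otimes2}$ and $\lambda=0$. Then $\lambda_{1}=1$ and $X_{\lambda,B_{R}}(q)=q$, while the sum over $\mathcal{P}_{1}$ is zero.

Nor can the condition $\lambda_{p}\geq0$ be replaced by $\lambda_{p}\geq-1$. Take the type $E_{6}^{(1)}$, labelled as in Remark (ii), with $p=3$, $B=(B^{1,1})^{\otimes3}$ and $\lambda=0$. The coordinates of $\lambda$ are $(-1,-1,-1)$. The third tensor power of the $27$-dimensional representation has a single invariant, so $X_{0,B}(1)=1$. On the other hand $\lv$ has type $A_{2}\times A_{2}\times A_{1}$. The module $\s$ consists of a copy of $\mathbb{C}^{3}\otimes\mathbb{C}^{3}$ in degree $1$, on which $h=2$, and two copies of $\mathbb{C}^{2}$ in degrees $1$ and $2$, on which $h=3$. The $3\times3$ determinant and the $2\times2$ determinant are two independent semi-invariants of weight $-\omega_{3}$ in $S(\s)$. The term $\nu=(1^{3})$ alone would thus contribute $2q^{6}$.

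Theorem \ref{th_all} gives the correct value. We need only the leg at the node $1$, and the terms of degree at most $3$ in $U=U_{1}$. They are determined by a leg of length $3$, which turns $\Gamma$ into the diagram $E_{8}^{(1)}$. The only imaginary root involved is the minimal one, whose Kac polynomial is $q+8$. With $\chi=\chi_{\omega_{1}}$, we get
\begin{equation*}
(q-1)\,\mathcal{C}[U]=\chi\,h_{1}+\chi^{\ast}e_{2}+(\chi_{\mathrm{ad}}+q)e_{3}+s_{(2,1)}+\cdots
\end{equation*}
After the substitution $U=(q-1)Y$, the part of $\Omega[\mathcal{C}]$ which has degree $3$ in $Y$ and is trivial for $\g$ equals
\begin{multline*}
h_{3}+h_{1}(qe_{2}-h_{2})+q\big(q^{2}e_{3}-qs_{(2,1)}+h_{3}\big)\\
+\big((q^{2}-q+1)s_{(2,1)}-qh_{3}-qe_{3}\big)=q^{3}e_{3}.
\end{multline*}
Therefore $X_{0,B}(q)=q^{3}\,\Kb_{(1^{3}),(1^{3})}(q)=q^{6}$. We have not found a cancellation free formula for the coefficients $b_{\lambda,\nu}(q)$ outside the range of Theorem \ref{th_main}.

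\end{document}
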